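\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{\mathop\mathrm{supp}\nolimits}
\newcommand{\Lip}{\mathop\mathrm{Lip}\nolimits}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{The N-extremal measures and the moments for Jacobi matrices with
asymptotically geometric entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Jacobi matrices whose entries satisfy
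$\alpha_{n-1}/\alpha_n\to q\in(0,1)$ and
$\beta_n/\sqrt{\alpha_{n-1}\alpha_n}\to b$. For the $q$-Lommel polynomials both
ratios are constant. In the range $|b|<q^{1/2}+q^{-1/2}$, where the Hamburger
moment problem is indeterminate, this class is characterized by necessary and
sufficient conditions on the moments, and also on the mass points and weights of
a single N-extremal measure. Both characterizations preserve the rate of
convergence, in particular membership in $\ell^p$ for every $p>0$. They are thus
counterparts, for indeterminate problems, of the theorems of Baxter and of Killip
and Simon. The Nevanlinna functions of the whole class are shown to have a
universal asymptotic form given by theta functions.
\end{abstract}

\noindent\emph{Keywords}: indeterminate moment problem, N-extremal measure,
inverse spectral problem, Nevanlinna functions, $q$-Lommel polynomials

\smallskip
\noindent\emph{2020 Mathematics Subject Classification}: 44A60, 47B36, 42C05, 33D45

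\section{Introduction}

Among the orthonormal polynomials given by a recurrence
\begin{equation}\label{eq:rec}
xP_n(x)=\alpha_nP_{n+1}(x)+\beta_nP_n(x)+\alpha_{n-1}P_{n-1}(x),
\end{equation}
the $q$-Lommel polynomials are distinguished by having exactly geometric
coefficients, $\alpha_n=a^{1/2}q^{-n-1/2}$ and $\beta_n=(a+1)q^{-n}$. Their
moment problem is indeterminate for $q<a<q^{-1}$. \v{S}tampach and
\v{S}\v{t}ov\'\i\v{c}ek \cite{SS} computed its Nevanlinna functions, found the
asymptotics of the mass points and weights of the N-extremal measures for
$q<a<1$, and estimated the moments. The Nevanlinna functions are also known for
the Al-Salam--Carlitz II \cite{BV}, $q^{-1}$-Hermite \cite{IM}, Chen--Ismail
\cite{CI} and Stieltjes--Wigert \cite{Chr} polynomials. In each case the analysis
rests on explicit formulas peculiar to the family.

With a suitable base $q$, all these families satisfy
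\begin{equation}\label{eq:class}
\frac{\alpha_{n-1}}{\alpha_n}\to q,\qquad
\frac{\beta_n}{\sqrt{\alpha_{n-1}\alpha_n}}\to b .
\end{equation}
One would like to know which measures and which moment sequences belong to this
class. Two-way theorems of this kind are central in the theory of compactly
supported measures, examples being those of Baxter \cite{Bax}, Killip and Simon
\cite{KS}, and Damanik, Killip and Simon \cite{DKS}. We are not aware of any such
theorem for the class \eqref{eq:class}. The known general results lead from the
coefficients to other objects. Chihara \cite{Chi} gave a determinacy criterion
which applies for $|b|>2$. Limits of rescaled polynomials were obtained by
Van Assche \cite{VA} and by Ismail and Li \cite{IL}. There is also an extensive
theory of the growth of the Nevanlinna functions, see \cite{BS1} and the survey
\cite{RW}. It determines the density of the mass points but not their individual
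positions or weights.

The purpose of this paper is to answer the question in the range
$|b|<q^{1/2}+q^{-1/2}$. The main result, Theorem~\ref{thm:main}, states that
\eqref{eq:class} holds if and only if the problem is indeterminate and its
moments satisfy
\[
\frac{m_{2n}^2}{m_{2n-2}m_{2n+2}}\to q^2,\qquad
\frac{m_{2n+1}}{\sqrt{m_{2n}m_{2n+2}}}\to c(b),
\]
where $c(b)$ is an explicit quotient of theta functions. It also describes all
measures which occur as N-extremal solutions of such problems. Their mass points
follow the zeros of a pencil of theta functions, and their weights are given by
the Wronskian of the pencil. Nothing is lost in the rate of convergence. If the
errors belong to $\ell^p$, or are $O(n^{-s})$, or decay exponentially in one of
the three descriptions, then the same is true in the other two.

For $b=a^{1/2}+a^{-1/2}>2$ the description is elementary. The spectral measures
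are exactly the probability measures $\sum_{k\ge0}\rho_k\delta_{x_k}$,
$x_0<x_1<\dots$, with
\[
\frac{x_k}{x_{k+1}}\to q,\qquad
\frac{\rho_{k+1}}{\rho_k}\Big(\frac{x_{k+1}}{x_k}\Big)^{2k+1}\to\kappa ,
\]
where $\kappa\in\{a,a^{-1}\}$ and $\kappa<q^{-1}$. In this form the result extends
to the determinate range, apart from a discrete set of values of $b$
(Theorem~\ref{thm:explicit}). Along the way we obtain the asymptotics of the
four Nevanlinna functions for the whole class, and of the recurrence
coefficients for weights with tails of log-normal type. The endpoints
$b=\pm(q^{1/2}+q^{-1/2})$ are not covered by the equivalences.

The proofs rest on the observation that the Gram matrix of the normalized
monomials is asymptotically a Toeplitz matrix whose symbol is a product of two
theta functions. Indeterminacy then amounts to the invertibility of this matrix,
and orthogonalization to the factorization of its symbol. The facts we need about
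such matrices are proved in the Appendix.

The base $q\in(0,1)$ is fixed from now on. The $q$-Pochhammer symbols are written
as in \cite{GR}, and \cite{Akh} is our reference for the moment problem.

\section{The moment sequence}

\subsection{Rates of convergence}

Let $\mu$ be a positive measure on $\mathbb{R}$ with infinite support and finite
moments $m_n$. Its orthonormal polynomials satisfy \eqref{eq:rec} with
$\alpha_n>0$. We denote by $h_n$ the squared norm of the $n$th monic orthogonal
polynomial, so that $\alpha_n^2=h_{n+1}/h_n$. The conditions studied below are
not affected if $\mu$ is multiplied by a constant.

We fix a nonzero linear space $\cE$ of sequences tending to zero which has the
following property: if $\varepsilon\in\cE$, $0<r<1$ and
\[
\delta_n=O\Big(\sum_k r^{|n-k|}|\varepsilon_k|\Big),
\]
then $\delta\in\cE$. Examples are the space $c_0$ of all null sequences, the
spaces $\ell^p$ with $0<p<\infty$, the sequences which are $O(n^{-s})$ for a given
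$s>0$, and the exponentially decaying sequences. The last space is contained in
every $\cE$.

We write $u_n\approx v_n$ if $(u_n-v_n)\in\cE$. The symbol $\varepsilon_n$ stands
for a positive member of $\cE$ and $r$ for a number in $(0,1)$; both may change
from line to line. Undefined terms in sums are omitted. The defining property of
$\cE$ gives
\begin{equation}\label{eq:window}
\sum_{j\in\mathbb{Z}}r^{|j|}E_{n,j}\approx0,\qquad\text{where}\quad
E_{n,j}=\sum_{|i|\le|j|}\varepsilon_{n+i}.
\end{equation}
The conditions on the Jacobi matrix and on the moments are
\begin{gather}
\frac{\alpha_{n-1}}{\alpha_n}\approx q,\qquad
\frac{\beta_n}{\sqrt{\alpha_{n-1}\alpha_n}}\approx b,\tag{J}\label{J}\\
\frac{m_{2n}^2}{m_{2n-2}m_{2n+2}}\approx q^2,\qquad
\frac{m_{2n+1}}{\sqrt{m_{2n}m_{2n+2}}}\approx c.\tag{M}\label{M}
\end{gather}

A positive sequence $H$ with $H_n^2/(H_{n-1}H_{n+1})\approx q^2$ will be called a
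\emph{scale}. With a scale we associate the numbers
\[
\lambda_n=\Big(\frac{H_{n+1}}{H_{n-1}}\Big)^{1/4},\qquad
\gamma_{n,j}=\lambda_n^{j}\Big(\frac{H_n}{H_{n+j}}\Big)^{1/2},
\]
and we put $\gamma_{n,j}=0$ for $n+j<0$. Clearly $\lambda_{n-1}/\lambda_n\approx q$
and $H_n^{1/n}\to\infty$. Under \eqref{J} the sequence $h$ is a scale, with
$\lambda_n=\sqrt{\alpha_{n-1}\alpha_n}$.

\begin{lemma}\label{lem:scale}
(a) For every scale there is $\varepsilon\in\cE$ such that, uniformly for
$n+j\ge0$,
\[
\gamma_{n,j}=O(q^{j^2/4}),\qquad \gamma_{n,j}-q^{j^2/2}=O(q^{j^2/4}E_{n,j}).
\]
Hence $\sum_{j\in\mathbb{Z}}R^{|j|}\,|\gamma_{n,j}-q^{j^2/2}|\approx0$ for every
$R>1$.

(b) If $u_{n-1}/u_n\approx q$, and $u_i=0$ for $i<0$, then
$\sum_{j\ge0}|u_{n-j}/u_n-q^j|\approx0$.
\end{lemma}

\begin{proof}
Put $e_n=\ln\big(H_n^2/(q^2H_{n-1}H_{n+1})\big)$ and take
$\varepsilon_n\ge|e_n|$. Summing second differences we get, for $j\ge1$,
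\[
\ln\big(\gamma_{n,\pm j}\,q^{-j^2/2}\big)
=\frac j4\,e_n+\frac12\sum_{i=1}^{j-1}(j-i)\,e_{n\pm i}.
\]
The modulus of this expression is at most $jE_{n,j}$. Since
$\varepsilon_n\to0$, this is $o(j^2)$ as $j\to\infty$, uniformly in $n$. The two
estimates follow, and \eqref{eq:window} completes the proof of (a).

In (b), take $q<r<1$ and write $u_{n-j}/u_n$ as a product of consecutive ratios.
This gives $u_{n-j}/u_n-q^j=O(r^jE_{n,j})$ whenever $n-j$ exceeds a fixed number.
The remaining terms contribute $O(r^n)$.
\end{proof}

\subsection{The limiting symbol}

For real $b=w+w^{-1}$ put
\[
f(z)=\sum_{j\ge0}f_jz^j=(-q^{1/2}wz,-q^{1/2}z/w;q)_\infty,\qquad
g(z)=\sum_{j\in\mathbb{Z}}g_jz^j=f(z)f(1/z).
\]
The entire function $f$ has real coefficients and satisfies
\begin{equation}\label{eq:f}
f(z)=(1+bq^{1/2}z+qz^2)f(qz),\qquad f_0=1,\quad f_1=\frac{bq^{1/2}}{1-q}.
\end{equation}
Let
\[
\Theta(z)=\sum_{j\in\mathbb{Z}}q^{j^2/2}z^j=(q,-q^{1/2}z,-q^{1/2}/z;q)_\infty .
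\]
Let $\vartheta_e(z)$ and $\vartheta_o(z)$ be the sums of $q^{l^2/4}z^l$ over all
even and over all odd integers $l$, respectively. Multiplying two theta series we
find
\begin{equation}\label{eq:g}
(q;q)_\infty^2\,g(z)=\Theta(wz)\Theta(z/w)
=\vartheta_e(w)\vartheta_e(z)+\vartheta_o(w)\vartheta_o(z).
\end{equation}
Since $g_0=\sum f_j^2>0$, we may define
\begin{equation}\label{eq:c}
c(b)=\frac{g_1}{g_0}=q^{1/4}\,\frac{\vartheta_o(w)}{\vartheta_e(w)},
\qquad\text{so that}\quad
g=g_0\big(\vartheta_e+q^{-1/4}c(b)\,\vartheta_o\big).
\end{equation}
The quotient in \eqref{eq:c} is invariant under $w\mapsto1/w$ and $w\mapsto qw$.

Put $b_*=q^{1/2}+q^{-1/2}$. The inequality $|b|<b_*$ means that
$q^{1/2}<|w|<q^{-1/2}$. In that case $f$ has no zeros in the closed unit disk,
and $g>0$ on the unit circle. Moreover, $c(b)$ determines the zeros of $g$ outside
the disk, hence $f$, and hence $b$. The odd continuous function $c$ therefore maps
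$(-b_*,b_*)$ bijectively onto $(-c_*,c_*)$, where
\[
c_*=c(b_*)=q^{1/4}\,\vartheta_e(1)/\vartheta_o(1).
\]
We have $c_*>q^{1/4}$, because $\sum_l(-1)^lq^{l^2/4}>0$ by the triple product
identity.

\subsection{Passing from the coefficients to the moments}

A matrix $M=(M_{ij})_{i,j\ge0}$ is said to belong to $\fA$ and to have the
\emph{symbol} $\varphi(z)=\sum\varphi_jz^j$ if $\varphi$ is holomorphic near the
unit circle and
\begin{equation}\label{eq:A}
M_{ij}=\varphi_{i-j}+O(\varepsilon_ir^{|i-j|})
\end{equation}
for some $\varepsilon\in\cE$ and $r<1$. By Lemma~\ref{lem:algebra}, $\fA$ is an
algebra and symbols multiply. For a scale $H$ let
\[
G(H)=\big(m_{i+j}/\sqrt{H_iH_j}\,\big)_{i,j\ge0}
\]
be the Gram matrix of the monomials $x^n/\sqrt{H_n}$.

\begin{proposition}\label{prop:JtoM}
Assume \eqref{J} with any real $b$. Then $G(h)\in\fA$, with the symbol $g$. In
particular,
\begin{equation}\label{eq:mom}
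m_{2n}/h_n\approx g_0,\qquad m_{2n+1}/\sqrt{h_nh_{n+1}}\approx g_1,
\end{equation}
and \eqref{M} holds with $c=c(b)$. If $|b|<b_*$, the moment problem is
indeterminate.
\end{proposition}

\begin{proof}
Write $x^n/\sqrt{h_n}=\sum_{j=0}^n\ell_{n,j}P_{n-j}(x)$. Then $\ell_{n,0}=1$ and
\[
\alpha_n\ell_{n+1,j}=\alpha_{n-j}\ell_{n,j}+\beta_{n+1-j}\ell_{n,j-1}
+\alpha_{n+1-j}\ell_{n,j-2},
\]
all quantities with a negative index being zero. We regard this as an equation
$\ell_{n+1}=S_n\ell_n$ in the space of sequences with the norm $\sum_j2^j|y_j|$.
Lemma~\ref{lem:scale}(b) gives $\|S_n-S\|\approx0$, where
\[
(Sy)_j=q^jy_j+bq^{j-1/2}y_{j-1}+q^{j-1}y_{j-2}.
\]
By \eqref{eq:f}, the sequence $f=(f_j)$ is a fixed point of $S$.

The subspace $\{y_0=0\}$ is invariant under $S$ and all $S_n$. On it $S$ is
compact and triangular, with the diagonal $q,q^2,\dots$, so its spectral radius
is at most $q$. In an equivalent norm on this subspace we therefore have
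$\|S_n\|\le r$ for large $n$. The differences $d_n=\ell_n-f$ lie in the subspace
and satisfy $d_{n+1}=S_nd_n+(S_n-S)f$. Thus
$\|d_{n+1}\|\le r\|d_n\|+\varepsilon_n$, whence $\|d_n\|\approx0$.

It follows that the lower triangular matrix $L$ with $L_{n,n-j}=\ell_{n,j}$ lies
in $\fA$ and has the symbol $f$. Hence $G(h)=LL^T$ lies in $\fA$ and has the
symbol $g$.

At $x=0$ the transfer matrices of \eqref{eq:rec} converge to a matrix with the
eigenvalues $-q^{1/2}w^{\pm1}$. If $|b|<b_*$, all solutions therefore decay
exponentially, and the problem is indeterminate.
\end{proof}

\subsection{The converse and the question of determinacy}

For a scale $H$ and $z\in\mathbb{C}$ put $v(z)=(z^j/\sqrt{H_j})_{j\ge0}\in\ell^2$.
Suppose that $|b|<b_*$ and that $G(H)\in\fA$ has the symbol $g$ and is invertible
on $\ell^2$. Theorem~\ref{thm:chol} then gives
\begin{equation}\label{eq:X}
\big(P_n(z)\big)_{n\ge0}=Xv(z),
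\end{equation}
where $X\in\fA$ is lower triangular and has the symbol $1/f$.

\begin{lemma}\label{lem:inv}
Let $|b|<b_*$, and let $G(H)\in\fA$ have the symbol $g$. The kernel of $G(H)$ is
finite-dimensional, and for each vector $y$ in it the entire function
$y\cdot v(z)$ vanishes on $\supp\mu$. The problem is indeterminate if and only if
this kernel is trivial, and then $G(H)$ is invertible.
\end{lemma}

\begin{proof}
The operator $G(H)$ is a compact perturbation of a positive invertible Toeplitz
operator. Hence its kernel is finite-dimensional, and it is invertible if the
kernel is trivial. In the latter case \eqref{eq:X} shows that
$\sum|P_n(z)|^2<\infty$ for all $z$, so the problem is indeterminate.

If $G(H)y=0$, the partial sums of $y\cdot v(x)$ tend to zero in $L^2(\mu)$, so
their pointwise limit vanishes on $\supp\mu$. In the indeterminate case the
evaluation of polynomials at any complex point is continuous in the norm of
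$L^2(\mu)$. Then $y\cdot v(z)\equiv0$, and $y=0$.
\end{proof}

Recall that a solution $\mu$ of an indeterminate problem is N-extremal if and
only if the polynomials are dense in $L^2(\mu)$.

\begin{theorem}\label{thm:MtoJ}
Assume \eqref{M} with $c=c(b)$ and $|b|<b_*$.

(i) If the problem is indeterminate, then \eqref{J} holds.

(ii) If it is determinate, then $\mu$ is obtained by deleting finitely many mass
points from an N-extremal measure which satisfies \eqref{M} with the same $c$.
\end{theorem}

\begin{proof}
Take the scale $H_n=m_{2n}/g_0$, and let $k$ be the integer part of $(i+j)/2$. Then
\[
G(H)_{ij}=g_0\,\gamma_{k,i-k}\,\gamma_{k,j-k}\times
\begin{cases}
1,& i+j\text{ even},\\
m_{2k+1}\big/\big(\gamma_{k,1}\sqrt{m_{2k}m_{2k+2}}\,\big),& i+j\text{ odd}.
\end{cases}
\]
By Lemma~\ref{lem:scale}(a), up to an error $O(\varepsilon_kr^{|i-j|})$, this is
$g_0q^{(i-j)^2/4}$ in the first case and $g_0cq^{-1/4}q^{(i-j)^2/4}$ in the second.
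In view of \eqref{eq:c} and Lemma~\ref{lem:algebra}, $G(H)$ lies in $\fA$ and has
the symbol $g$.

(i) By Lemma~\ref{lem:inv}, formula \eqref{eq:X} applies. Thus $X_{nn}\approx1$
and $X_{n,n-1}\approx-f_1$. The two leading coefficients of $P_n$ give
\[
h_n=\frac{H_n}{X_{nn}^2},\qquad
\beta_0+\dots+\beta_{n-1}=-\frac{X_{n,n-1}}{X_{nn}}\sqrt{\frac{H_n}{H_{n-1}}}\,.
\]
Hence $h$ is a scale, which means that $\alpha_{n-1}/\alpha_n\approx q$, and
$(\beta_0+\dots+\beta_{n-1})/\alpha_{n-1}\approx f_1$. Taking differences we get
$\beta_n/\alpha_n\approx(1-q)f_1=bq^{1/2}$. This is \eqref{J}.

(ii) Now $G(H)$ has a nontrivial kernel. Choose a real $s$ at which one of the
corresponding entire functions does not vanish; then $s\notin\supp\mu$. Adding
$\delta_s$ to $\mu$ preserves \eqref{M}, since $m_{2n}^{1/n}\to\infty$. It replaces
$G(H)$ by $G(H)+v(s)v(s)^T$, which has the same symbol and a smaller kernel. After
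finitely many steps we reach a determinate measure $\nu$ and a point
$s\notin\supp\nu$ such that $\nu+\delta_s$ is indeterminate.

Such a measure is N-extremal, cf.\ \cite{BC}. Indeed, by the theorem of M.~Riesz
the polynomials are dense in $L^2((1+x^2)\nu)$. For $\varphi\in L^2(\nu+\delta_s)$
we approximate $(\varphi(x)-\varphi(s))/(x-s)$ in that space by polynomials $p$.
Then $\varphi(s)+(x-s)p(x)$ approximates $\varphi$.
\end{proof}

\begin{remark}
The first step of the proof works for any $c$ and gives a symbol proportional to
$\vartheta_e+q^{-1/4}c\,\vartheta_o$. This function has to be nonnegative at
$z=\pm1$, so \eqref{M} always implies $|c|\le c_*$. Thus Theorem~\ref{thm:MtoJ}
covers all possible limits except the two extreme ones. For symmetric problems
with rapidly growing coefficients, the quotients $m_{2n}/h_n$ and the triangular
factors of the Hankel matrix were studied earlier by Berg and Szwarc \cite{BS2}.
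\end{remark}

Since the moments can be computed from any solution, the theorem applies to
weights whose orthogonal polynomials are not known.

\begin{corollary}\label{cor:weights}
Suppose that outside a bounded set $\mu$ has a density $W$ such that
\[
e^uW(\pm e^u)=(p_\pm+o(1))\,e^{-V(u)},\qquad V''(u)\to\sigma^{-2}\quad
\text{as }u\to+\infty,
\]
where $V\in C^2$, $\sigma>0$, $p_\pm\ge0$ and $p_++p_-=1$. Then \eqref{eq:class}
holds with $q=e^{-2\sigma^2}$, and $b$ is the unique solution in $(-b_*,b_*)$ of
$c(b)=q^{1/4}(p_+-p_-)$. Moreover, $\alpha_n\sim e^{u_n+\sigma^2}$, where
$V'(u_n)=2n$ and $u_n\to+\infty$.
\end{corollary}

\begin{proof}
Substitute $|x|=e^{u_n+s}$ in the integral for $m_{2n+l}$. On a half-line where
$V''\ge1/(2\sigma^2)$, the function $\exp(2ns-V(u_n+s)+V(u_n))$ is bounded by
$e^{-s^2/(4\sigma^2)}$, and it tends to $e^{-s^2/(2\sigma^2)}$. A bounded set of
$x$ gives a negligible contribution. Hence, for each fixed integer $l$,
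\[
m_{2n+l}\,e^{V(u_n)-(2n+l)u_n}\to
\sqrt{2\pi}\,\sigma\,\big(p_++(-1)^lp_-\big)e^{l^2\sigma^2/2}.
\]
This is \eqref{M} with $\cE=c_0$ and $c=q^{1/4}(p_+-p_-)$, so $|c|<c_*$. The
measure is not discrete, which excludes case (ii) of Theorem~\ref{thm:MtoJ}.
Finally, $\alpha_n^2\sim m_{2n+2}/m_{2n}$ by \eqref{eq:mom}.
\end{proof}

\section{The Nevanlinna functions and the measures of orthogonality}

\subsection{The limiting kernel}

Until Subsection~\ref{sec:explicit} we assume that $|b|<b_*$. For real $t$ let
$(y_j)_{j\in\mathbb{Z}}$ be the solution of
\[
y_{j+1}+y_{j-1}=by_j,\qquad y_0=\cos t,\quad y_1=\sin t,
\]
and put
\[
\Phi_t(\xi)=\sum_{j\in\mathbb{Z}}(-1)^jq^{j(j-1)/2}y_j\,\xi^j,\qquad \xi\ne0 .
\]
With $\theta(\xi)=\Theta(-q^{-1/2}\xi)=(q,\xi,q/\xi;q)_\infty$ we have
\begin{equation}\label{eq:pencil}
\theta(w^{\pm1}\xi)=\Phi_0(\xi)+w^{\pm1}\Phi_{\pi/2}(\xi).
\end{equation}

The zero set $Z_t$ of $\Phi_t$ depends on $t$ only modulo $\pi$. Differences of
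such parameters will be measured in $\mathbb{R}/\pi\mathbb{Z}$. The shift
$(y_0,y_1)\mapsto(y_1,y_2)$ induces a diffeomorphism $\tau$ of this circle,
\[
\tan\tau(t)=b-\cot t .
\]
Shifting the summation index shows that $\xi^{-1}\Phi_t(\xi/q)$ is a nonzero
constant multiple of $\Phi_{\tau(t)}(\xi)$. Hence $Z_{\tau(t)}=qZ_t$.

Finally, define
\begin{equation}\label{eq:Kint}
\cK(\xi,\eta)=\frac1{2\pi i}\oint_{|z|=1}
\frac{\Theta(\xi z)\Theta(\eta/z)}{g(z)}\,\frac{\dd z}z .
\end{equation}

\begin{lemma}\label{lem:K}
One has
\begin{equation}\label{eq:K}
\cK(\xi,\eta)=\frac{\Phi_0(\xi)\Phi_{\pi/2}(\eta)-\Phi_{\pi/2}(\xi)\Phi_0(\eta)}
{(q,q,qw^2,qw^{-2};q)_\infty\,(\xi-\eta)}
\end{equation}
and $\cK(\xi/q,\eta/q)=q^{-1}\xi\eta\,\cK(\xi,\eta)$. The zeros of $\Phi_t$ are
real and simple, and the sets $Z_t$, $t\in\mathbb{R}/\pi\mathbb{Z}$, are pairwise
disjoint.
\end{lemma}

\begin{proof}
We use $\Theta(1/z)=\Theta(z)$ and $\Theta(z/q)=q^{-1/2}z\,\Theta(z)$. These
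relations give the functional equation for $\cK$. Together with \eqref{eq:g} they
show that the first fraction under the integral in \eqref{eq:Kint} is multiplied
by $\eta/\xi$ when $z$ is replaced by $qz$. Consequently
$(1-\eta/\xi)\cK(\xi,\eta)$ is the sum of the residues in $q<|z|<1$.

For $w^2\ne1$ there are two simple poles, $z=-q^{1/2}w^{\pm1}$. Since
$z\Theta'(z)=(q;q)_\infty^3$ at $z=-q^{1/2}$, we obtain
\[
(\xi-\eta)\,\cK(\xi,\eta)=\frac{w\big(\theta(w\xi)\theta(\eta/w)
-\theta(\xi/w)\theta(w\eta)\big)}{(q;q)_\infty\,\theta(w^2)} .
\]
Now \eqref{eq:pencil} gives \eqref{eq:K}. The case $w^2=1$ follows by continuity.

The numerator in \eqref{eq:K} does not change if $\Phi_0,\Phi_{\pi/2}$ are replaced
by $\Phi_t,\Phi_{t+\pi/2}$. A nonreal zero, a multiple zero, or a common zero of
two independent members of the pencil would therefore give $\cK(\xi,\bar\xi)=0$.
But $\cK(\xi,\bar\xi)>0$ by \eqref{eq:Kint}.
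\end{proof}

By compactness, on each closed annulus in $\mathbb{C}\setminus\{0\}$ the zeros of
$\Phi_t$ are separated uniformly in $t$ and depend smoothly on $t$. The derivative
of $\Phi_t$ at these zeros is bounded away from zero.

\begin{remark}
Kernels of the form \eqref{eq:K} are known from explicitly solvable models. The
case $b=0$ is connected with the $q^{-1}$-Hermite polynomials \cite{IM}, and the
elliptic tail kernel of Cuenca, Gorin and Olshanski \cite{CGO} is built from theta
functions in a similar way. The next theorem shows that $\cK$ governs every Jacobi
matrix of our class.
\end{remark}

\subsection{Asymptotic behavior of the Nevanlinna functions}

Consider an indeterminate problem with $m_0=1$. Its Nevanlinna functions
$A,B,C,D$ are real entire functions, and
\[
K(x,y):=\sum_{n\ge0}P_n(x)P_n(y)=\frac{B(x)D(y)-D(x)B(y)}{x-y}.
\]
For real $(s_1,s_2)\ne(0,0)$ put $F=s_1B+s_2D$ and $\tilde F=s_1A+s_2C$. The
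zeros of $F$ are real and simple. The measure $\mu$ with the mass $1/K(x,x)$ at
each zero $x$ is N-extremal, and
\[
\frac{\tilde F(z)}{F(z)}=\int\frac{\dd\mu(x)}{z-x}.
\]
Every N-extremal solution arises in this way, see \cite[Chapter~2]{Akh} or
\cite[Section~2.3]{SS}.

\begin{theorem}\label{thm:nev}
Assume \eqref{J} and put $\lambda_n=\sqrt{\alpha_{n-1}\alpha_n}$. Then
\begin{equation}\label{eq:Kasy}
K_n(\xi,\eta):=\frac{h_n\,K(\lambda_n\xi,\lambda_n\eta)}{(\lambda_n^2\xi\eta)^n}
=\cK(\xi,\eta)+O(\varepsilon_n).
\end{equation}
For every $F$ there are real numbers $N_n\ne0$ and $t_n$, with
$t_{n+1}\approx\tau(t_n)$, such that at $z=\lambda_n\xi$ both $F(z)$ and
$z\tilde F(z)$ are of the form
\begin{equation}\label{eq:Fasy}
N_n\,\xi^n\big(\Phi_{t_n}(\xi)+O(\varepsilon_n)\big).
\end{equation}
On each compact subset of $\mathbb{C}\setminus\{0\}$ the errors are uniform in
$\xi$, $\eta$ and $F$. For each large $n$, every value of $t_n$ is attained by
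some $F$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:JtoM} and Lemma~\ref{lem:inv}, formula \eqref{eq:X} holds
with $H=h$. Hence
\[
K_n(\xi,\eta)=\sum_{i,j\ge-n}(X^TX)_{n+i,n+j}\,\gamma_{n,i}\gamma_{n,j}\,\xi^i\eta^j .
\]
The entries of $X^TX$ are bounded, and
$(X^TX)_{n+i,n+j}=(1/g)_{i-j}+O(\varepsilon_{n+i})$. By Lemma~\ref{lem:scale}(a)
the sum differs by a member of $\cE$ from
\[
\sum_{i,j\in\mathbb{Z}}(1/g)_{i-j}\,q^{(i^2+j^2)/2}\xi^i\eta^j=\cK(\xi,\eta).
\]

The functions $\xi^{-n}F(\lambda_n\xi)$, together with zero, form a real
two-dimensional space. It contains the coefficients of $\eta^0$ and $\eta^1$ in the
Laurent expansion of $(\xi-\eta)K_n(\xi,\eta)$. By \eqref{eq:K} and
\eqref{eq:Kasy} these are, up to a fixed nonzero factor,
$\Phi_{\pi/2}+O(\varepsilon_n)$ and $\Phi_0+O(\varepsilon_n)$. For large $n$ they
form a basis. This proves \eqref{eq:Fasy} for $F$, and also the last assertion.

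Comparing \eqref{eq:Fasy} for $n$ and $n+1$, we see that
$\Phi_{t_{n+1}}(\xi)+O(\varepsilon_n)$ is proportional to
$\xi^{-1}\Phi_{t_n}(\xi/q)+O(\varepsilon_n)$. The coefficients of $\xi^0$ and
$\xi^1$ then give $t_{n+1}\approx\tau(t_n)$.

It remains to treat $\tilde F$. Enclose the given compact set between two circles
about the origin, with radii in a fixed compact subset of $(0,\infty)$ and at a
distance from $Z_{t_n}$ which is bounded below. For $\xi$ on these circles, the
distance of $z=\lambda_n\xi$ from $\supp\mu$ is at least a fixed multiple of
$\lambda_n$. Therefore
\[
\frac{z\tilde F(z)}{F(z)}-1=\int\frac{x\,\dd\mu(x)}{z-x}=O(1/\lambda_n).
\]
Since $1/\lambda_n\approx0$, the maximum principle completes the proof.
\end{proof}

\subsection{A characterization of the N-extremal measures}

The following definition refers only to the mass points and the weights. Put
$\Omega=\{\xi\in\mathbb{R};\ q\le|\xi|\le q^{-1}\}$.

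\begin{definition}\label{def:tail}
A finite positive measure $\mu$ on $\mathbb{R}$ has a \emph{theta tail} if there
are a scale $H$, parameters $t_n$ with $t_{n+1}\approx\tau(t_n)$, and
$\varepsilon\in\cE$ such that the following conditions hold for all large $n$.
\begin{itemize}
\item[(T1)] Each point of $\Omega\cap\lambda_n^{-1}\supp\mu$ lies within
$\varepsilon_n$ of $Z_{t_n}$. Within $\varepsilon_n$ of each point of
$\Omega\cap Z_{t_n}$ there is exactly one point of $\lambda_n^{-1}\supp\mu$.
\item[(T2)] If $x=\lambda_n\xi\in\supp\mu$ and $\xi\in\Omega$, then
\[
\Big|\frac{x^{2n}\mu(\{x\})}{H_n}-\frac1{\cK(\xi,\xi)}\Big|\le\varepsilon_n .
\]
\item[(T3)] Suppose that $q\le R\le q^{-1}$ and that the distance of the circle
$|\xi|=R$ from $Z_{t_n}$ exceeds $\varepsilon_n$. Then the number of points of
$\supp\mu$ in $(-\lambda_nR,\lambda_nR)$ equals $n$ plus the winding number of
$\Phi_{t_n}$ along this circle.
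\end{itemize}
\end{definition}

Such a measure has finite moments, since
$H_n\lambda_n^{-2n}=H_0\gamma_{n,-n}^2=O(q^{n^2/2})$. We denote by $\mu_n$ the
image of $H_n^{-1}x^{2n}\dd\mu(x)$ under $x\mapsto x/\lambda_n$. Conditions (T1) and
(T2) say that on $\Omega$ it is close to $\sigma_{t_n}$, where
\[
\sigma_t=\sum_{\xi\in Z_t}\frac{\delta_\xi}{\cK(\xi,\xi)} .
\]
The circle of measures $\sigma_t$ plays a role similar to that of the isospectral
torus in \cite{DKS}.

\begin{lemma}\label{lem:tail}
(a) Under \eqref{J}, every N-extremal solution has a theta tail with $H=h$.

(b) For all $t$ one has $\int\xi^l\,\dd\sigma_t(\xi)=q^{-l/2}g_l$, $l=0,1$. In
particular, $Z_t\ne\emptyset$.
\end{lemma}

\begin{proof}
Condition (T1) follows from \eqref{eq:Fasy} and Rouch\'e's theorem, (T2) from
\eqref{eq:Kasy}, and (T3) from \eqref{eq:Fasy} and the argument principle.

To prove (b), take any Jacobi matrix satisfying \eqref{J}. For each large $n$
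choose an N-extremal solution with $t_n=t$, and form the corresponding measure
$\mu_n$. By Theorem~\ref{thm:nev} these measures converge vaguely on
$\mathbb{R}\setminus\{0\}$ to $\sigma_t$. For each fixed integer $l$,
\[
\int\xi^l\,\dd\mu_n=\frac{m_{2n+l}}{h_n\lambda_n^l}
=\frac{G(h)_{n+l,n}}{\gamma_{n,l}}\to q^{-l^2/2}g_l .
\]
The boundedness of these integrals for $l=\pm2$ allows us to pass to the limit for
$l=0,1$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $|b|<q^{1/2}+q^{-1/2}$. For a Hamburger moment problem the following
statements are equivalent.
\begin{itemize}
\item[(i)] The recurrence coefficients satisfy \eqref{J}.
\item[(ii)] The problem is indeterminate, and its moments satisfy \eqref{M} with
$c=c(b)$.
\item[(iii)] Some solution has a theta tail.
\end{itemize}
In that case the solutions with a theta tail are exactly the N-extremal ones.
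\end{theorem}

\begin{proof}
Statements (i) and (ii) are equivalent by Proposition~\ref{prop:JtoM} and
Theorem~\ref{thm:MtoJ}. By Lemma~\ref{lem:tail} they imply that all N-extremal
solutions have a theta tail. It remains to show that a measure $\mu$ with a theta
tail satisfies \eqref{M} and is an N-extremal solution of an indeterminate problem.

\emph{The moments.} Let $\varphi$ be a Lipschitz function supported in
$q^{3/4}\le|\xi|\le q^{-3/4}$. By (T1), (T2) and the smooth dependence of the
zeros on $t$,
\begin{equation}\label{eq:lip}
\int\varphi\,\dd\mu_k-\int\varphi\,\dd\sigma_t
=O\big(\varepsilon_k+|t_k-t|\big)\Lip(\varphi)
\end{equation}
for all $t$ and all $k$ larger than some $k_0$. We enlarge $\varepsilon$ so that it
dominates $|t_{k+1}-\tau(t_k)|$, $|\lambda_{k-1}/\lambda_k-q|$ and the sequence in
Lemma~\ref{lem:scale}(a). Since $\tau^{\pm1}$ are Lipschitz maps, there is a
constant $\Lambda$ such that
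\begin{equation}\label{eq:drift}
|t_{n+j}-\tau^j(t_n)|+|\lambda_{n+j}/\lambda_n-q^{-j}|\le\Lambda^{|j|}E_{n,j}.
\end{equation}

Choose a smooth nonincreasing function $\psi$ which equals $1$ on $[0,q^{-1/3}]$
and $0$ on $[q^{-2/3},\infty)$. Put
\[
\chi_k(x)=\psi(|x|/\lambda_k)-\psi(|x|/\lambda_{k-1}),\qquad
\chi(\xi)=\psi(|\xi|)-\psi(|\xi|/q).
\]
Then $\sum_{k>k_0}\chi_k=1$ outside a bounded set, and
$\sum_{j\in\mathbb{Z}}\chi(q^j\xi)=1$ for $\xi\ne0$. Moreover,
$\chi_k(\lambda_k\xi)=\chi(\xi)+O(\varepsilon_k)$. If $k_0$ is large enough, both
of these functions have their supports in the range allowed in \eqref{eq:lip}.

For $l=0,1$ and $k=n+j>k_0$ we have
\[
\frac1{H_n\lambda_n^l}\int\chi_k(x)\,x^{2n+l}\dd\mu(x)
=\gamma_{k,-j}^2\Big(\frac{\lambda_k}{\lambda_n}\Big)^{l}
\int\chi_k(\lambda_k\xi)\,\xi^{l-2j}\dd\mu_k(\xi).
\]
By Lemma~\ref{lem:scale}(a), \eqref{eq:lip} and \eqref{eq:drift}, and with a larger
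$\Lambda$, the right-hand side is
\[
q^{j^2-jl}\int\chi(\xi)\,\xi^{l-2j}\dd\sigma_{\tau^j(t_n)}(\xi)
+O\big(q^{j^2/2}\Lambda^{|j|}E_{n,2j}\big).
\]
We know that $Z_{\tau^j(t)}=q^jZ_t$, and Lemma~\ref{lem:K} gives
$\cK(q^{-j}\xi,q^{-j}\xi)=q^{-j^2}\xi^{2j}\cK(\xi,\xi)$. The main term therefore
equals $\int\chi(q^j\xi)\,\xi^l\dd\sigma_{t_n}(\xi)$.

Now sum over $j$. The errors add up to a member of $\cE$ by \eqref{eq:window}. The
main terms with $j\le k_0-n$, and the part of $\mu$ on a bounded set, contribute
$O(r^n)$. Lemma~\ref{lem:tail}(b) yields
\begin{equation}\label{eq:mH}
m_{2n}/H_n\approx g_0,\qquad m_{2n+1}/(H_n\lambda_n)\approx q^{-1/2}g_1 .
\end{equation}
Since $\gamma_{n,1}\approx q^{1/2}$, this is \eqref{M} with $c=c(b)$.

\emph{N-extremality.} Adding or deleting finitely many mass points does not affect
\eqref{eq:mH}. By \eqref{eq:mom}, the sequences $\lambda_n$ of all the measures
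with a theta tail which occur below are thus asymptotically equal. By (T3), for
large $n$ each of these measures has between $n-n_0$ and $n+n_0$ mass points in
$[-\lambda_n,\lambda_n]$, where $n_0$ depends only on $q$ and $b$.

We need the classical separation property: if $x<x'$ are consecutive mass points
of an N-extremal solution, then every other solution $\nu$ has mass in $(x,x')$.
To see this, note that $\int K(x,z)K(x',z)\,\dd\nu(z)=K(x,x')=0$. The integrand is
a nonzero multiple of $F(z)^2/((z-x)(z-x'))$. If $\nu((x,x'))=0$, then $\nu$ is
therefore carried by the zeros $y$ of $F$. The identity
$\int K(y,z)^2\dd\nu(z)=K(y,y)$ then shows that $\nu$ is the given N-extremal
solution.

Suppose that $\mu$ remains indeterminate after deleting $j$ mass points. The
resulting problem satisfies (ii), so its N-extremal solutions have a theta tail.
The separation property gives $n+n_0-j\ge n-n_0-1$. Hence $\mu$ becomes determinate
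once sufficiently many mass points are deleted.

If $\mu$ is indeterminate, delete its mass points one at a time. The last
indeterminate measure in this process is N-extremal, as shown at the end of the
proof of Theorem~\ref{thm:MtoJ}. If $\mu$ is determinate, apply
Theorem~\ref{thm:MtoJ}(ii). In both cases we get an N-extremal measure $\mu'$ which
satisfies (ii) and which arises from $\mu$ either by deleting or by adding finitely
many mass points. It has a theta tail, with data $\lambda_n'\sim\lambda_n$ and
$t_n'$.

Pass to a subsequence along which $t_n\to t$ and $t_n'\to t'$. Use (T1) with the
indices $n+j$ for each fixed $j$, together with \eqref{eq:drift}. It shows that
$\lambda_n^{-1}\supp\mu$ converges to $Z_t$ locally in $\mathbb{R}\setminus\{0\}$,
and likewise to $Z_{t'}$. These sets are nonempty, so $t=t'$ by Lemma~\ref{lem:K}.

Choose $R\in[q,q^{-1}]$ with $\pm R\notin Z_t$. For large $n$ in the subsequence
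there is no mass point with modulus between $\lambda_nR$ and $\lambda_n'R$. By (T3),
$\mu$ and $\mu'$ then have equally many mass points in $(-\lambda_nR,\lambda_nR)$.
Thus nothing has been added or deleted, and $\mu=\mu'$.
\end{proof}

In operator terms, the theorem solves the inverse spectral problem for the class
\eqref{J} with $|b|<b_*$. A probability measure is the spectral measure of a
self-adjoint extension of such a Jacobi matrix if and only if it has a theta tail.

\subsection{An explicit form of the characterization for $b>2$}\label{sec:explicit}

For $|b|<2$ the map $\tau$ has no fixed point, and the parameters $t_n$ do not
converge. For $b>2$ they do, and the theta functions can be eliminated from the
description. The case $b<-2$ is obtained by the reflection $x\mapsto-x$. Consider
the condition
\begin{equation}\label{S}
\mu=\sum_{k\ge0}\rho_k\delta_{x_k},\qquad
\frac{x_k}{x_{k+1}}\approx q,\qquad
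\frac{\rho_{k+1}}{\rho_k}\Big(\frac{x_{k+1}}{x_k}\Big)^{2k+1}\approx\kappa,\tag{S}
\end{equation}
where $\rho_k>0$ and $x_0<x_1<\dots$. To include determinate measures we replace
the monomials by a Newton basis.

\begin{proposition}\label{prop:newton}
If \eqref{S} holds with $0<\kappa<q^{-1}$, then the polynomials are dense in
$L^2(\mu)$, and \eqref{J} holds with $b=\kappa^{1/2}+\kappa^{-1/2}$.
\end{proposition}

\begin{proof}
The moments are finite because $\rho_k=q^{k^2+o(k^2)}$. Put $H_k=\rho_kx_k^{2k}$
for large $k$, and $H_k=1$ otherwise. Then $H_{k+1}/(H_kx_kx_{k+1})\approx\kappa$.
Hence $H$ is a scale and $\lambda_k/x_k\approx\kappa^{1/2}$.

Let $\pi_n(x)=\prod_{j<n}(x-x_j)$ and $Y_{kn}=\sqrt{\rho_k/H_n}\,\pi_n(x_k)$. The
matrix $Y$ is lower triangular with nonzero diagonal entries. For large $k$ and
$0\le i\le k$,
\[
Y_{k,k-i}=\gamma_{k,-i}\Big(\frac{\lambda_k}{x_k}\Big)^{i}
\prod_{j<k-i}\Big(1-\frac{x_j}{x_k}\Big).
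\]
By both parts of Lemma~\ref{lem:scale}, $Y$ lies in $\fA$. Euler's identity shows
that its symbol is
\[
\omega(z)=\sum_{i\ge0}q^{i^2/2}\kappa^{i/2}(q^{i+1};q)_\infty z^i
=(q;q)_\infty\,(-\sqrt{q\kappa}\,z;q)_\infty .
\]
This function has no zeros in the closed unit disk, so $Y$ is a compact
perturbation of an invertible operator. Being lower triangular with a nonzero
diagonal, $Y$ is injective, and hence invertible. In particular, the polynomials
are dense in $L^2(\mu)$.

The Gram matrix of the polynomials $\pi_n/\sqrt{H_n}$ is $Y^TY$.
Theorem~\ref{thm:chol} gives $P_n=\sum_jX_{nj}\pi_j/\sqrt{H_j}$, where $X\in\fA$
has the symbol $1/\omega$. As in the proof of Theorem~\ref{thm:MtoJ}, the two
leading coefficients yield
\[
\frac{h_n}{H_n}\approx(q;q)_\infty^2,\qquad
\frac1{\alpha_{n-1}}\sum_{j<n}(\beta_j-x_j)\approx\frac{\sqrt{q\kappa}}{1-q}.
\]
Therefore $\alpha_{n-1}/\alpha_n\approx q$, $x_n/\alpha_n\approx\sqrt{q/\kappa}$
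and $(\beta_n-x_n)/\alpha_n\approx\sqrt{q\kappa}$. This is \eqref{J}.
\end{proof}

\begin{theorem}\label{thm:explicit}
Let $b=a^{1/2}+a^{-1/2}$, where $0<a<1$ and $a\notin\{q,q^2,\dots\}$. The following
statements about a measure $\mu$ are equivalent.
\begin{itemize}
\item[(i)] The polynomials are dense in $L^2(\mu)$, and \eqref{J} holds.
\item[(ii)] Condition \eqref{S} holds with some $\kappa\in\{a,a^{-1}\}$ such that
$\kappa<q^{-1}$.
\end{itemize}
In that case
\begin{equation}\label{eq:xrho}
\frac{x_n}{\sqrt{\alpha_{n-1}\alpha_n}}\approx\kappa^{-1/2},\qquad
\frac{\rho_nx_n^{2n}}{h_n}\approx\frac1{(q;q)_\infty^2}.
\end{equation}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:newton} and its proof show that (ii) implies (i) and
\eqref{eq:xrho}.

Assume (i), and first let $q<a<1$. Then $2<b<b_*$, so $\mu$ is N-extremal and has
a theta tail with $H=h$. The M\"obius map $\tau$ has one attracting and one
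repelling fixed point, given by $\tan t=a^{\mp1/2}$. If $t_n$ does not tend to the
repelling point, it is infinitely often at a fixed distance from it. Since
$t_{n+1}-\tau(t_n)\to0$, the sequence then enters every small neighborhood of the
attracting point and stays there.

So $t_n$ converges to a fixed point $t$, with $\tan t=\kappa^{1/2}$ and
$\kappa\in\{a,a^{-1}\}$. For large $n$ the distances $d_n=|t_n-t|$ satisfy
$d_{n+1}\le rd_n+\varepsilon_n$ in the attracting case, and
$d_n\le rd_{n+1}+\varepsilon_n$ in the repelling case. In both cases $d_n\approx0$.

By \eqref{eq:pencil}, $\Phi_t(\xi)$ is a multiple of $\theta(\kappa^{1/2}\xi)$. Its
zeros are $\kappa^{-1/2}q^j$, $j\in\mathbb{Z}$, and its winding number is zero for
$q<\kappa^{1/2}|\xi|<1$. By (T1), all mass points of large modulus are positive. By
(T3), the one near $\kappa^{-1/2}\lambda_n$ is $x_n$. Hence
$x_n/\lambda_n\approx\kappa^{-1/2}$, and by (T2) the quotient $\rho_nx_n^{2n}/h_n$
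differs from a positive constant by a member of $\cE$. Consequently
\[
\frac{\rho_{n+1}}{\rho_n}\Big(\frac{x_{n+1}}{x_n}\Big)^{2n+1}
\approx\frac{\alpha_n^2}{x_nx_{n+1}}\approx\kappa .
\]

Now let $a<q$. Since $a$ is not a power of $q$, there is $a'\in(q,1)$ of the form
$a^{\pm1}q^{2j}$ with $j\in\mathbb{Z}$. The corresponding $b'\in(2,b_*)$ satisfies
$c(b')=c(b)$. By Proposition~\ref{prop:JtoM}, condition \eqref{M} holds with
$c=c(b')$. Since $b\ne b'$, we are in case (ii) of Theorem~\ref{thm:MtoJ}.

Thus $\mu$ arises by deleting $N\ge1$ mass points from an N-extremal measure. By
Theorem~\ref{thm:MtoJ}(i) and the case already treated, that measure satisfies
\eqref{S} with some $\kappa'<q^{-1}$. The deletion shifts the index $k$ by $N$, so
$\mu$ satisfies \eqref{S} with $\kappa=q^{2N}\kappa'<1$.
Proposition~\ref{prop:newton} now gives $\kappa^{1/2}+\kappa^{-1/2}=b$, that is,
$\kappa=a$.
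\end{proof}

\begin{remark}
For the $q$-Lommel polynomials we have $h_n=a^nq^{-n^2}$, and $\cE$ may be taken to
be the space of exponentially decaying sequences. If $q<a<1$ and $\kappa=a^{-1}$,
then \eqref{eq:xrho} becomes $x_n\sim aq^{-n}$ and
$1/\rho_n\sim(q;q)_\infty^2a^nq^{-n^2}$. These are the leading terms found in
\cite[Section~2.5]{SS} from the asymptotics of the Hahn--Exton $q$-Bessel function.

For $a\in\{q,q^2,\dots\}$ we have proved only that (ii) implies (i). The value
$b=2$ is covered by Theorem~\ref{thm:main}.
\end{remark}

\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{theorem}{0}\renewcommand{\thetheorem}{A.\arabic{theorem}}

\section*{Appendix. Triangular factorization of asymptotically Toeplitz matrices}

It is well known that exponential off-diagonal decay is inherited by the inverse of
a matrix \cite{Jaf}. It is also known that the Cholesky factor of a suitably
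perturbed Toeplitz matrix is governed by the spectral factor of the symbol
\cite{GMRS}. We need a version which keeps track of the rate $\cE$, and we give a
complete proof.

Let $T(\varphi)=(\varphi_{i-j})_{i,j\ge0}$ denote the Toeplitz matrix with the
symbol $\varphi$. Let $\fJ$ be the set of matrices satisfying \eqref{eq:A} with
$\varphi=0$. Its members are compact operators on $\ell^2$, since
$\varepsilon_i\to0$.

\begin{lemma}\label{lem:algebra}
The set $\fA$ is an algebra closed under transposition. Symbols multiply, and
transposition changes $\varphi(z)$ into $\varphi(1/z)$. In \eqref{eq:A} it suffices
to have $\varepsilon_k$ in place of $\varepsilon_i$, where $k=k(i,j)$ is any index
between $i$ and $j$.
\end{lemma}

\begin{proof}
We have
\[
\sum_kr^{|i-k|}\varepsilon_k\,r^{|k-j|}\le
r^{|i-j|/2}\sum_kr^{|i-k|/2}\varepsilon_k ,
\]
and the last sum, as a function of $i$, belongs to $\cE$. Keeping a single term on
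the left proves the last assertion. The choice $k=j$ shows that $\fJ$ is closed
under transposition.

The full sum shows that $\fJ$ is preserved by multiplication from the left by any
matrix with entries $O(r^{|i-j|})$. By transposition the same holds for
multiplication from the right. Finally, the entries of
$T(\varphi)T(\psi)-T(\varphi\psi)$ are $O(r^{i+j})$, so this matrix lies in $\fJ$.
\end{proof}

\begin{theorem}\label{thm:chol}
Let $M\in\fA$ be real, symmetric, positive and invertible on $\ell^2$. Suppose that
its symbol is $\varphi(z)\varphi(1/z)$, where $\varphi$ has real coefficients, is
holomorphic and free of zeros in the closed unit disk, and $\varphi(0)>0$. Let $X$
be the lower triangular matrix with a positive diagonal such that $XMX^T=I$. Then
$X\in\fA$, and its symbol is $1/\varphi$.
\end{theorem}

\begin{proof}
The matrix $T=T(1/\varphi)$ is lower triangular and has the inverse $T(\varphi)$.
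The matrix $TMT^T$ satisfies the assumptions with the symbol $1$. If $X'$ is its
triangular factor, then $X=X'T$. We may therefore assume that $\varphi=1$, that is,
$M-I\in\fJ$.

Let $M_n=(M_{ij})_{0\le i,j\le n}$. By positivity, $\|M_n^{-1}\|\le\|M^{-1}\|$.
Conjugation by $\mathrm{diag}(e^{\eta i})$ changes $M_n$ by a matrix of norm
\[
O\Big(\sum_{k\in\mathbb{Z}}r^{|k|}\,|e^{\eta k}-1|\Big)=O(|\eta|)
\quad\text{as }\eta\to0,
\]
uniformly in $n$. For small $|\eta|$ the conjugated matrices thus have uniformly
bounded inverses. Using both signs of $\eta$ we get $(M_n^{-1})_{ij}=O(r^{|i-j|})$
for some $r<1$, uniformly in $n$.

Let $e_n$ be the last vector of the canonical basis of $\mathbb{R}^{n+1}$. The
$n$th row of $X$ is the vector $M_n^{-1}e_n$ divided by the square root of its last
component. Now
\[
M_n^{-1}e_n-e_n=-M_n^{-1}(M_n-I)e_n ,
\]
and the $j$th component of $(M_n-I)e_n$ is $O(\varepsilon_nr^{n-j})$. By the
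preceding estimate the same is true, with a larger $r<1$, for the left-hand side.
Hence $X-I\in\fJ$.
\end{proof}

\end{document}
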